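\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,microtype,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{thrm*}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{ex}[defn]{Example}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
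\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\fto}{\rightsquigarrow}

\begin{document}
\begin{abstract}
Calabrese and Pirisi recover a scheme of finite type over a field, outside of dimension $k-1$, from its coherent sheaves modulo those of dimension less than $k$. We show that the sheaves of dimension at most $k+1$ suffice. This holds for proper schemes over every field, and for all schemes over uncountable fields. Sheaves of dimension at most $k$ do not suffice, and over every countable field there are smooth affine counterexamples.
\end{abstract}
\title{Gabriel's theorem from two consecutive dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The category $\Coh(X)$ of a scheme of finite type over a field $K$ is filtered by the subcategories $\Coh_{\leq d}(X)$ of sheaves whose support has dimension at most $d$. Gabriel proved that the whole category determines $X$. Calabrese and Pirisi found what happens when the bottom of the filtration is discarded: the quotient $\C_k(X)=\Coh(X)/\Coh_{\leq k-1}(X)$ determines $X$ up to closed subsets of dimension less than $k$. Here we ask how much of the top may be discarded as well, and we find that two layers are enough.

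For integers $0\leq k\leq l$, put
\[
\C_{k,l}(X)=\Coh_{\leq l}(X)/\Coh_{\leq k-1}(X).
\]
Every equivalence $\C_k(X)\simeq\C_k(Y)$ restricts to these subcategories, so reconstruction from $\C_{k,l}$ is the stronger statement. Two schemes are \emph{isomorphic outside of dimension $k-1$} if they become isomorphic after removing closed subsets of dimension less than $k$.

\begin{thrm*}
Let $X,Y$ be schemes of finite type over $K$, and let $0\leq k<l$. Assume one of the following.
\begin{enumerate}
\item $X$ is proper.
\item $X$ is reduced, and is the complement of a closed subset of dimension at most $l$ in a projective scheme.
\item $X$ is reduced and $\dim X\leq l+1$.
\item $K$ is uncountable.
\end{enumerate}
Then $\C_{k,l}(X)\simeq\C_{k,l}(Y)$ if and only if $X$ and $Y$ are isomorphic outside of dimension $k-1$.
\end{thrm*}

Nothing is required of $Y$. Theorem \ref{main} is a more general version, which contains the theorem of Calabrese and Pirisi. Taking $(k,l)=(0,1)$, we see that a proper scheme over any field, or any scheme of finite type over $\mathbf C$, is determined by its sheaves supported on curves. By (3), a variety of dimension at least two over any field is determined by its torsion sheaves.

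One would like to allow $k=l$, and to drop the list of hypotheses. We determine exactly when this is possible (Corollary \ref{dichotomy}).

\begin{thrm*}
Fix $K$ and $0\leq k\leq l$. The conclusion of the previous theorem holds for all proper $K$-schemes if and only if $k<l$. It holds for all $K$-schemes of finite type if and only if $k<l$ and $K$ is uncountable.
\end{thrm*}

For instance, $\mathrm{SL}_2$ and $(\A^2\setminus0)\times\A^1$ have equivalent categories $\Coh_{\leq1}$ over $\overline{\mathbf Q}$, but not over $\mathbf C$.

\subsection*{Previous work}
The results we extend are Gabriel's theorem \cite{gabriel} and \cite[Theorem 3.7]{cp}. The latter was preceded by work of Meinhardt and Partsch \cite{mp} on smooth projective varieties in codimension zero and one. Lombardi \cite{lombardi} treats sheaves supported on one fixed closed subset of a smooth projective variety, and recovers the topological space of its closed points. There are also theorems recovering a variety from its Zariski topology \cite{klos,co}. These start from the whole topological space, whereas $\C_{k,k+1}$ only exhibits incidences between subvarieties of dimensions $k$ and $k+1$.

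We extract functions from centres of categories, as Gabriel did. In our situation this gives maps on small subschemes only, and the work lies in algebraizing them. The dimension count in Proposition \ref{complete} follows Siegel's method, as used by Hartshorne \cite{hartshorne} for formal meromorphic functions. In the projective case it is closely related to the theorems of Hironaka and Matsumura \cite{hm}. Proposition \ref{uncountable} is a relative of the theorems of Gruson and Thorup \cite{thorup} on the completeness of polynomial rings over uncountable fields.

\subsection*{Conventions}
Morphisms and functors are over $K$. Schemes are of finite type over $K$, apart from spectra of local rings and some generic fibres and base changes. They need not be separated or reduced. A variety is an integral scheme, and finite fields count as countable. We write $\dim x=\dim\cl x$, and denote by $X_{\geq k}$ and $X_{k,l}$ the sets of points with $\dim x\geq k$ and $k\leq\dim x\leq l$. The integer $k$ is fixed. An open subset is \emph{big} if it contains $X_{\geq k}$, or equivalently all points of dimension $k$.

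\setcounter{tocdepth}{1}
\tableofcontents

\section{Subquotient categories}
We use two facts from \cite[Proposition 1.4, Lemmas 1.5 and 1.6]{cp}. First, the simple objects of $\C_d(X)$ are the sheaves $\cO_{\cl x}$ with $\dim x=d$, and the objects of finite length are those coming from $\Coh_{\leq d}(X)$. Second, let $\Sigma$ be a family of closed subsets, stable under finite unions and passing to closed subsets. In the quotient of $\Coh(X)$ by the sheaves with support in $\Sigma$ we have
\begin{equation}\label{hom}
\Hom(F,G)=\varinjlim_{X\setminus U\in\Sigma}\Hom_U(F|_U,G|_U).
\end{equation}
Note also that $\C_{d,l}(X)$ is a Serre subcategory of $\C_d(X)$. For this section we fix an equivalence $\Phi\colon\C_{k,l}(X)\to\C_{k,l}(Y)$.

\subsection{Points}
\begin{lem}\label{points}
There is a bijection $\beta\colon X_{k,l}\to Y_{k,l}$ such that $F_x=0$ if and only if $(\Phi F)_{\beta(x)}=0$. Both $\beta$ and $\beta^{-1}$ preserve dimension and specialization.
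\end{lem}
\begin{proof}
For $d<l$, the quotient of $\C_{d,l}$ by its objects of finite length is $\C_{d+1,l}$. So $\Phi$ induces equivalences $\C_{d,l}(X)\simeq\C_{d,l}(Y)$ for $k\leq d\leq l$. We define $\beta$ by their effect on simple objects. If $\dim x=d$, then by \eqref{hom} the morphisms $F\to\cO_{\cl x}$ in $\C_{d,l}(X)$ form the dual of $F\otimes\kappa(x)$. This detects whether $F_x=0$. Finally, $x$ is a specialization of $\xi$ exactly when $F_x=0$ implies $F_\xi=0$ for all $F$.
\end{proof}

\subsection{Centres}
For $x\in X_{k,l}$ put
\[
\tO_{X,x}=\varprojlim_Z\cO_{Z,x},
\]
where $Z$ runs over the closed subschemes of dimension at most $l$ through $x$. This is a local ring, and $\cO_{X,x}\subset\tO_{X,x}\subset\hO_{X,x}$ by Krull's intersection theorem. If $\xi\in X_{k,l}$ specializes to $x$, localization gives a map $\tO_{X,x}\to\tO_{X,\xi}$.

\begin{prop}\label{centres}
There are isomorphisms of $K$-algebras $\Theta_x\colon\tO_{Y,\beta(x)}\to\tO_{X,x}$ which commute with the localization maps. They extend to isomorphisms $\hO_{Y,\beta(x)}\to\hO_{X,x}$.
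\end{prop}
\begin{proof}
Let $\mathcal A_x$ be the quotient of $\C_{k,l}(X)$ by the objects with $F_x=0$. By \eqref{hom} and extension of coherent sheaves, $F\mapsto F_x$ identifies $\mathcal A_x$ with the category of finite $\cO_{X,x}$-modules which are modules over some $\cO_{Z,x}$ as above. An endomorphism of the identity functor acts on the modules $\cO_{Z,x}$ by a compatible family of scalars. It is determined by this family, as every object is a quotient of some $\cO_{Z,x}^{\oplus r}$. Hence the centre of $\mathcal A_x$ is $\tO_{X,x}$. Likewise, the centre of its subcategory of objects of finite length is $\hO_{X,x}$.

By Lemma \ref{points}, $\Phi$ induces equivalences $\mathcal A_x\simeq\mathcal A_{\beta(x)}$, and so isomorphisms of these centres. The equivalences commute with the quotient functors $\mathcal A_x\to\mathcal A_\xi$, which induce the localization maps on centres.
\end{proof}

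\section{Formal maps}
We now set up a language for the data produced by Proposition \ref{centres}.

\subsection{Maps outside of dimension $k-1$}
A \emph{$k$-map} $f$ from $X$ to $Y$ is a family of morphisms $f_x\colon\Spec\cO_{X,x}\to Y$, for $x\in X_{\geq k}$, compatible with generization. We write $f(x)$ for the image of the closed point.

\begin{lem}\label{spread}
Every $k$-map is induced by a morphism $U\to Y$, with $U\subset X$ a big open subset.
\end{lem}
\begin{proof}
As $Y$ is of finite type, $f_x$ extends to a morphism $g\colon U_x\to Y$ on a neighbourhood of $x$. We claim that, after shrinking $U_x$, it induces $f_z$ for all $z\in(U_x)_{\geq k}$.

Fix a finite affine open cover $Y=\bigcup V_\alpha$. Let $T$ be the set of $z\in(U_x)_{\geq k}$ for which no $V_\alpha$ contains both $f(z)$ and $g(z)$. Suppose $x\in\overline T$, and let $\eta$ be the generic point of a component of $\overline T$ through $x$. Then $f(\eta)=g(\eta)$. Since $T\cap\cl\eta$ is dense in $\cl\eta$, it contains a point $z$ such that $g(z)$ lies in every $V_\alpha$ containing $f(\eta)$. But any $V_\alpha$ containing $f(z)$ contains $f(\eta)$, which contradicts $z\in T$.

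We may therefore shrink $U_x$ so that $T$ is empty, and so that all associated points of $U_x$ specialize to $x$. Now $f_z$ and the germ of $g$ at $z$ land in a common affine open subset. They agree on the local rings at all associated primes of $\cO_{X,z}$, so they are equal. This proves the claim.

Finitely many $U_x$ cover $X_{\geq k}$. On each overlap, the locus where the two morphisms have the same germ is open and big. After removing the closures of the complements of these loci, the morphisms glue.
\end{proof}

\begin{defn}
A \emph{formal map} $\varphi\colon X\fto Y$ is a family of $k$-maps $\varphi_Z$ from $Z$ to $Y$, one for each closed subscheme $Z\subset X$ with $\dim Z\leq k+1$, compatible with inclusions. It is \emph{algebraic} if it is induced by a $k$-map from $X$ to $Y$.
\end{defn}

For $x$ of dimension $k$, the thickenings of $\cl x$ give a local homomorphism
\[
\theta_x\colon\cO_{Y,\varphi(x)}\to\hO_{X,x}.
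\]
Both formal maps and $k$-maps are determined by these homomorphisms. In particular, an algebraic formal map comes from a unique $k$-map. Neither notion changes if $X$ is replaced by a big open subset. A finite morphism $\pi\colon X'\to X$ preserves dimensions of points, so we have a formal map $\varphi\pi$. If $\pi$ is a closed immersion and $\varphi\pi$ is algebraic, we say that $\varphi$ is \emph{algebraic on} $X'$.

\subsection{A local criterion}
\begin{lem}\label{chain}
Let $X$ be irreducible, with $\dim X>k$. Any two points of dimension $k$ are joined by a finite sequence of such points, in which consecutive terms have a common generization of dimension $k+1$.
\end{lem}
\begin{proof}
By inserting an intermediate point, we reduce to two distinct primes $\p,\p'$ of an affine domain $R$. The image of $\p'$ in $R/\p$ is a non-zero ideal, so there are $a_1,\dots,a_k\in\p'$ which are algebraically independent modulo $\p$. Choose $b_1,\dots,b_k\in\p$ symmetrically, and put $t_i=a_i+b_i$. Then $\p$ and $\p'$ are closed points of the generic fibre of $(t_i)\colon\Spec R\to\A^k$, a variety of positive dimension over $K(t_1,\dots,t_k)$. Two closed points of such a variety lie on an irreducible curve: apply \cite[\S6, Lemma]{mumford} to a component over the algebraic closure. The generic point of this curve has dimension $k+1$ in $X$.
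\end{proof}

\begin{lem}\label{local}
A formal map is algebraic if and only if $\theta_x$ takes values in $\cO_{X,x}$ for all $x$ of dimension $k$.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, the $\theta_x$ give morphisms $f_x\colon\Spec\cO_{X,x}\to Y$ which restrict to $\varphi_{Z,x}$ for all $Z$. We must show that, for $\eta\in X_{\geq k}$, the restriction of $f_x$ to $\Spec\cO_{X,\eta}$ does not depend on $x\in\cl\eta$. If $\dim\eta=k+1$, this restriction is determined by the $\varphi_{Z,\eta}$, with $Z$ running over the thickenings of $\cl\eta$. The general case follows from Lemma \ref{chain}, applied to $\cl\eta$.
\end{proof}

\subsection{Finite covers and nilpotents}
We will use the following observation several times. If $M'\subset M$ are finite modules over a noetherian local ring, then $M\cap\widehat{M'}=M'$ inside $\widehat M$.

\begin{lem}\label{descent}
Let $\pi\colon X'\to X$ be finite, with $\cO_X\to\pi_*\cO_{X'}$ injective. If $\varphi\pi$ is algebraic, so is $\varphi$.
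\end{lem}
\begin{proof}
Let $\dim x=k$, $A=\cO_{X,x}$ and $A'=(\pi_*\cO_{X'})_x$. By Lemma \ref{spread}, $\varphi\pi$ gives a morphism $\Spec A'\to Y$, which sends every closed point to $\varphi(x)$. Hence $\theta_x$ takes values in $A'\cap\widehat A=A$.
\end{proof}

This applies to finite covers of a variety. It also applies to a \emph{primary decomposition} of $X$. By this we mean closed subschemes $X_\eta$, one for each associated point $\eta$ of $X$, such that $\eta$ is the only associated point of $X_\eta$ and $\cO_X\to\bigoplus\cO_{X_\eta}$ is injective. Such a decomposition always exists \cite[3.2.6]{ega}.

\begin{lem}\label{nilp}
Let $X$ be irreducible and without embedded points, and put $W=X_{\mathrm{red}}$. If all formal maps from $W$, to any target, are algebraic, then the same is true for $X$.
\end{lem}
\begin{proof}
Let $\eta$ be the generic point. We use induction on the largest $r$ with $\m_\eta^r\neq0$. If $r=0$ then $X=W$. Otherwise let $X_0$ be the schematic closure of $\Spec\cO_{X,\eta}/\m_\eta^r$. Its ideal $N$ has square zero and is a torsion-free $\cO_W$-module. Write $N^\vee$ for its dual on $W$.

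Let $\varphi\colon X\fto Y$ be a formal map. By induction, after passing to a big open subset, it is given on $X_0$ by a morphism $g\colon X_0\to Y$. Let $J/J^2$ be the conormal sheaf of the graph $X_0\to X\times Y$, and put
\[
Y'=\Spec_W\Sym\bigl(J/J^2\otimes_{\cO_{X_0}}N^\vee\bigr).
\]
We construct a formal map $\varphi'\colon W\fto Y'$. Let $Z\subset W$ have dimension at most $k+1$ and ideal $I\subset\cO_X$. By Artin--Rees, $N\cap I^m\subset IN$ for large $m$. Put $Z'=V(I^m)$. For $x\in Z_{\geq k}$, pullback along the graph of $\varphi_{Z',x}$ sends $J$ into the image of $N$, because $\varphi$ agrees with $g$ on $Z'\cap X_0$. We get a linear map
\[
(J/J^2)_x\to\bigl(N/(N\cap I^m)\bigr)_x\to(N/IN)_x.
\]
Pairing with $N^\vee_x$ gives a morphism $\Spec\cO_{Z,x}\to Y'$. These morphisms do not depend on $m$, and are compatible as $x$ and $Z$ vary. They define $\varphi'$, which is algebraic by assumption.

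Now let $\dim x=k$, and let $\sigma\colon J_x\to\widehat N_x$ be pullback along the graph $\Spec\hO_{X,x}\to X\times Y$ of $\theta_x$. Since $\varphi'$ is algebraic, $\lambda(\sigma(e))\in\cO_{W,x}$ for all $e\in J_x$ and $\lambda\in N_x^\vee$. Finitely many $\lambda$ embed $N_x$ in a free module $\cO_{W,x}^{\oplus s}$, so $\sigma(e)\in\cO_{W,x}^{\oplus s}\cap\widehat N_x=N_x$. Given $h\in\cO_{Y,g(x)}$, lift $g^*h$ to $a\in\cO_{X,x}$. Then
\[
\theta_x(h)=a+\sigma(1\otimes h-a\otimes1)\in\cO_{X,x},
\]
and Lemma \ref{local} applies.
\end{proof}

\section{Algebraization}
We first attach a graph to a formal map on a normal variety, and show that the map is algebraic once its graph has the expected dimension. We then bound this dimension in three situations.

\subsection{The graph}
Let $X$ be a normal variety of dimension $n\geq k+2$, and let $\varphi\colon X\fto Y$ be a formal map. By excellence, each $\hO_{X,x}$ is a domain whose fraction field is separable over $K(X)$ \cite[7.8.3]{ega}.

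Call $\xi\in X_{\geq k}$ \emph{good} if $\varphi$ is algebraic on the schematic closure of $\Spec\cO_{X,\xi}/\m_\xi^j$ for all $j$. Points of dimension $k$ or $k+1$ are good. For a good point, passing to the limit gives a local homomorphism $\theta_\xi\colon\cO_{Y,\varphi(\xi)}\to\hO_{X,\xi}$, with graph
\[
\gamma_\xi\colon\Spec\hO_{X,\xi}\to X\times Y.
\]

\begin{lem}
The closure of the image of $\gamma_\xi$ is the same for all good $\xi$.
\end{lem}
\begin{proof}
By Lemma \ref{chain}, it is enough to compare $\xi$ with a specialization $x$ of dimension $k$. Let $\p\subset A=\cO_{X,x}$ be the prime of $\xi$, with symbolic powers $\p^{(j)}$. Let $h$ be a function on an affine open subset containing the image of $\gamma_x$. As $\xi$ is good, $h$ pulls back to elements $h_j\in A/\p^{(j)}$. This ring embeds in $A_\p/\p^jA_\p$ and in $\widehat A/\p^{(j)}\widehat A$, where $h_j$ becomes the class of $\gamma_\xi^*h$ and of $\gamma_x^*h$ respectively. Thus $\gamma_\xi^*h=0$ if and only if $\gamma_x^*h\in\bigcap_j\p^{(j)}\widehat A$. This intersection is zero, by Krull's theorem for the localization of the domain $\widehat A$ at a prime above $\p$.
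\end{proof}

We denote this closure, with its reduced structure, by $\Gamma$. It is a variety dominating $X$. For any good $\xi$, its function field is generated over $K(X)$ by the image of $\theta_\xi$.

\begin{lem}\label{graph}
If $\dim\Gamma\leq n$, then $\varphi$ is algebraic.
\end{lem}
\begin{proof}
The extension $K(\Gamma)/K(X)$ is finite, say of degree $d$. It is separable, as it embeds in the fraction field of some $\hO_{X,x}$. Choose a transcendence basis $t_1,\dots,t_n$ of $K(X)$. There are dense open subsets $X^\circ\subset X$ and $B\subset\A^n$ such that $X^\circ$ is finite over $B$, and the preimage $\Gamma^\circ$ of $X^\circ$ is finite \'etale over $X^\circ$. After shrinking $B$, we may factor $\Gamma^\circ\to B$ as a radicial morphism followed by $\Spec\cO_B[T]/(Q)\to B$, where $Q$ is monic, and is separable and irreducible over $K(B)$.

A finitely generated transcendental extension of any field is Hilbertian \cite[Theorem 13.4.2]{fj}. This applies to $F=K(t_1,\dots,t_{k+1})$. So we can give $t_{k+2},\dots,t_n$ values in $F$ which define a point $a\in B$, with residue field $F$, at which $Q$ stays irreducible. There is then only one point of $\Gamma^\circ$ over $a$. Its image $\xi\in X$ has dimension $k+1$, and the fibre of $\Gamma$ over $\xi$ is the spectrum of a field of degree $d$ over $\kappa(\xi)$. But $\gamma_\xi$ gives a $\kappa(\xi)$-point of this fibre, so $d=1$.

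Hence, for $\dim x=k$, the map $\theta_x$ takes values in $K(X)\cap\hO_{X,x}=\cO_{X,x}$. We conclude by Lemma \ref{local}.
\end{proof}

\subsection{Almost complete varieties}
Call a variety \emph{almost complete} if it is proper, or if it is obtained from a projective variety by removing a closed subset of codimension at least two.

\begin{lem}\label{growth}
Let $E$ be a normal proper variety of dimension $d$, with an effective Weil divisor $G$ and a prime divisor $B$. Then $h^0(E,mG)=O(m^d)$, and there is a constant $c$ such that $v_B(u)\leq cm$ for all non-zero $u\in H^0(E,mG)\subset K(E)$.
\end{lem}
\begin{proof}
Cover $E$ by finitely many open sets $E_i$ carrying non-zero functions $c_i$ with $\dv(c_i)\geq G|_{E_i}$. Then $uc_i^m$ is regular on $E_i$. By Chow's lemma there is a birational morphism $E'\to E$ with $E'$ normal and projective. Choose an ample effective divisor $G'$ on $E'$ which dominates the divisors of zeros of all $c_i$. Then $H^0(E,mG)\subset H^0(E',mG')$, which gives the first claim. The second holds because the effective divisor $\dv(u)+mG'$ has degree $m(G')^d$ with respect to $G'$.
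\end{proof}

\begin{prop}\label{complete}
Let $X$ be irreducible and without embedded points, with $X_{\mathrm{red}}$ almost complete. Then every formal map $\varphi\colon X\fto Y$ is algebraic.
\end{prop}
\begin{proof}
We use induction on $n=\dim X$, the case $n\leq k+1$ being trivial. By Lemma \ref{nilp} we may assume that $X$ is a variety. Let $\overline X$ be $X$ itself if $X$ is proper, and the given projective variety otherwise.

\emph{Step 1: a pencil.} We reduce to the case where $\overline X$ is normal and carries a rational function $t$ such that:
\begin{itemize}
\item $\dv(t)=D-D'$, with $D$ prime and $D'$ effective, not containing $D$;
\item $D\cap D'$ contains a regular point $b$ of $X$ of codimension two;
\item $D\setminus X$ has codimension at least two in $D$.
\end{itemize}
First work over $\overline K$, on the normalization of a component of $\overline X_{\overline K}$. Take a birational morphism to it from a normal projective variety, using the identity if $\overline X$ is projective. Let $t$ be a ratio of general linear forms, cutting out divisors $H_0$ and $H_1$. By Bertini's theorem $H_0$ is prime. The generic points of $H_0\cap H_1$ lie over the smooth locus, where our morphism is an isomorphism. Also $H_0$ contains no component of the boundary. So the three conditions hold. These data descend to a finite extension of $K$, and give a normal finite cover of $\overline X$. By Lemma \ref{descent} we may replace $X$ by its preimage in this cover.

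\emph{Step 2: leading coefficients.} The variety $D\cap X$ is almost complete, so by induction its generic point $\xi$ is good. Through $\gamma_\xi$ we embed $K(\Gamma)$ in the fraction field of the discrete valuation ring $\hO_{X,\xi}$, which has uniformizer $t$. For $h\in K(\Gamma)^\times$ let $\ord h$ be its valuation, and let $\lc h\in K(D)^\times$ be the residue of $h/t^{\ord h}$. The function $\lc$ is multiplicative.

Let $E$ be the normalization of $D$, and fix a prime divisor $B\subset E$ over $b$. Let $P\subset E$ be any prime divisor. Its generic point lies over a point $p\in X$ of dimension $n-2\geq k$. Let $\p\subset\cO_{X,p}$ be the ideal of $D$. As $\xi$ is good, we have graphs $\Spec\cO_{X,p}/\p^{(j)}\to X\times Y$. They factor through $\Gamma$, because $\cO_{X,p}/\p^{(j)}$ embeds in $\hO_{X,\xi}/(t^j)$. Write $\gamma(p)\in\Gamma$ for the image of the closed point. We claim that every non-zero $h\in\cO_{\Gamma,\gamma(p)}$ satisfies
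\begin{equation}\label{estimate}
v_P(\lc h)\geq0,\qquad\text{and}\qquad v_B(\lc h)\geq\ord h\geq0\quad\text{if }P=B.
\end{equation}
Indeed, put $j=\ord h\geq0$, and represent the pullback of $h$ modulo $\p^{(j+1)}$ by $a\in\cO_{X,p}$. Then $a$ has order $j$ along $D$, so $\dv(a/t^j)\geq jD'$ near $p$. By normality $a/t^j\in\cO_{X,p}$, and for $p=b$ we even have $a/t^j\in\m_b^j$. The restriction of $a/t^j$ to $D$ is $\lc h$, which proves \eqref{estimate}.

\emph{Step 3: counting.} Let $f_1,\dots,f_r$ be a transcendence basis of $K(\Gamma)$ over $K$, and let $L_m$ be the space of polynomials of degree at most $m$ in the $f_i$. Cover $\Gamma$ by finitely many affine open sets $V_\alpha$. Choose non-zero $q_\alpha\in\cO(V_\alpha)$ with $q_\alpha f_i\in\cO(V_\alpha)$ for all $i$, so that $q_\alpha^mL_m\subset\cO(V_\alpha)$. Let $G$ be the sum of the divisors of zeros of the $\lc q_\alpha$ on $E$.

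Let $0\neq h\in L_m$. The first part of \eqref{estimate}, applied to the $q_\alpha^mh$, shows that $\lc h\in H^0(E,mG)$. If $\gamma(b)\in V_\alpha$, the second part gives
\[
0\leq m\ord q_\alpha+\ord h\leq m\,v_B(\lc q_\alpha)+v_B(\lc h).
\]
By Lemma \ref{growth}, $|\ord h|$ is at most a constant times $m$. The filtration of $L_m$ by $\ord$ therefore has $O(m)$ non-zero graded pieces, and each embeds in $H^0(E,mG)$. Hence
\[
\binom{m+r}{r}=\dim L_m=O(m)\cdot O(m^{n-1}).
\]
It follows that $r\leq n$, and Lemma \ref{graph} applies.
\end{proof}

\subsection{Continuous maps}
Next we treat formal maps which are already known to be algebraic on all divisors. For a field $F$, write $\widetilde P_F=\varprojlim F[u,v]/(q)$, the limit being over all $q\neq0$. An element of this ring has a Taylor series at each closed point, and is determined by the collection of these series.

\begin{lem}\label{plane}
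Let $F$ be algebraically closed. If the zeros of $w\in\widetilde P_F$ are not Zariski dense in $F^2$, then $w$ is a polynomial.
\end{lem}
\begin{proof}
If the component of $w$ modulo $q$ vanishes, then $q$ divides $w$ in $\widetilde P_F$: divide the component modulo $qq'$ by $q$, for each $q'$. A non-constant $q$ cannot divide $w$ infinitely often. Otherwise $w$ would have zero Taylor series at a point of $V(q)$, so it would vanish on all lines through that point, and hence everywhere.

The zeros of $w$ lie on finitely many irreducible curves. After dividing by their equations as often as possible, we may assume that $w$ has finitely many zeros. It is then constant on each line which avoids them. Any two such lines meet a third, so the constant $c$ is always the same. Thus $w-c$ vanishes outside a finite set, and hence on every reduced finite union of lines. Taking many lines through one point, we see that all Taylor series of $w-c$ are zero. So $w=c$.
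\end{proof}

\begin{prop}\label{continuous}
Let $X$ be a normal variety of dimension $n\geq k+2$, and let $\varphi\colon X\fto Y$ be algebraic on all closed subschemes other than $X$. Let $Y_0$ be the closure of the image of $\Gamma$ in $Y$. Suppose that, for each closed $T\subsetneq Y_0$, the non-generic points $x\in X_{\geq k}$ with $\varphi(x)\in T$ are not dense in $X$. Then $\varphi$ is algebraic.
\end{prop}
\begin{proof}
All non-generic points of $X_{\geq k}$ are good, so $\varphi$ sends them to $Y_0$. Let $V\subset Y$ be an affine open subset meeting $Y_0$. By hypothesis there is a non-empty affine open $U\subset X$ such that $\varphi$ sends all non-generic points of $U_{\geq k}$ to $V$. By Lemma \ref{graph}, it suffices to show that the image of each $h\in\cO(V)$ in $K(\Gamma)$ is algebraic over $K(X)$. We may assume that this image is transcendental over $K$.

Take a Noether normalization $U\to\A^n$, and let $S=\Spec A$ be the generic fibre over $\A^{n-2}$. This is a normal surface over $F=K(\A^{n-2})$. Being Cohen--Macaulay, $A$ is finite and locally free over $F[u,v]$. By Lemma \ref{spread}, $h$ pulls back to compatible elements of the rings $A/qA$, for $0\neq q\in F[u,v]$. They form an element $g\in A\otimes_{F[u,v]}\widetilde P_F$. Let $\chi$ be its characteristic polynomial over $\widetilde P_F$. There is a natural map $\widetilde P_F\to\widetilde P_{\overline F}$, as every non-zero polynomial over $\overline F$ divides a non-zero one over $F$.

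Let $c\in\overline K$, with minimal polynomial $\mu$ over $K$. A zero of $\chi(c)\in\widetilde P_{\overline F}$ lies under a geometric point of $S$ at which $g=c$. The corresponding closed point of $S$ is sent by $\varphi$ to a zero of $\mu(h)$, and $\mu(h)$ does not vanish identically on $Y_0\cap V$. So the zeros of $\chi(c)$ are not dense, and $\chi(c)$ is a polynomial by Lemma \ref{plane}. As $\overline K$ is infinite, interpolation shows that the coefficients of $\chi$ become polynomials over $\overline F$. Their Taylor series at the origin therefore lie in $F[[u,v]]\cap\overline F[u,v]=F[u,v]$.

Let $x\in S$ lie over the origin. The element $g$ maps to $\theta_x(h)\in\hO_{X,x}$, so the equation $\chi(g)=0$ shows that $\theta_x(h)$ is integral over $F[u,v]$.
\end{proof}

\subsection{Uncountable fields}
\begin{prop}\label{uncountable}
If $K$ is uncountable, every formal map $\varphi\colon X\fto Y$ is algebraic.
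\end{prop}
\begin{proof}
By primary decomposition and Lemmas \ref{descent} and \ref{nilp}, we may assume that $X$ is a normal variety of dimension $k+m$, with $m\geq2$. Let $S$ be the generic fibre of a dominant morphism from an affine open subset of $X$ to $\A^k$, and put $F=K(\A^k)$. Let $S'$ be a component of $S_{\overline F}$ with its reduced structure. Choose a smooth closed point $s\in S'$, with local parameters $u_1,\dots,u_m$. Its image $x\in X$ has dimension $k$. The map
\[
\hO_{X,x}\to\hO_{S',s}=\overline F[[u_1,\dots,u_m]]
\]
is injective, since its source is a domain of dimension $m$ and its closed fibre has dimension zero. Let $g$ be the image of some $\theta_x(h)$. As $K(X)\subset\overline F(S')$ is an algebraic extension, Lemma \ref{graph} reduces us to showing that $g$ is algebraic over $\overline F(u_1,\dots,u_m)$.

The coefficients of $g$ lie in a countable field $F_0\subset\overline F$. Choose $\tau_2,\dots,\tau_m\in\overline F$ algebraically independent over $F_0$. The equations $u_i=\tau_iu_1$ define a smooth curve germ through $s$, whose image lies in a subvariety of $X$ of dimension $k+1$. By the definition of a formal map,
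\[
g_\tau=g(u_1,\tau_2u_1,\dots,\tau_mu_1)
\]
belongs to the local ring of this curve, so it is algebraic over $\overline F(u_1)$. The series $u_1^ig_\tau^j$ are thus linearly dependent over $\overline F$, and hence over $F_0(\tau)$, which contains their coefficients. This gives a non-zero polynomial $Q$ over $F_0$ with $Q(\tau_2,\dots,\tau_m,u_1,g_\tau)=0$. The substitution $u_i\mapsto\tau_iu_1$ is injective on $F_0[[u_1,\dots,u_m]]$. So for large $N$
\[
u_1^NQ(u_2/u_1,\dots,u_m/u_1,u_1,g)=0,
\]
which is a non-trivial polynomial relation.
\end{proof}

\section{Gabriel's theorem}
In this section $k<l$. We consider the following condition on $X$.
\begin{itemize}
\item[$(*)$] For each associated point $\eta$ of $X$ with $\dim\eta>l$, either the variety $\cl\eta$ is almost complete, or $\dim\eta=l+1$ and $\cO_{X,\eta}$ is a field.
\end{itemize}
It holds if $\dim X\leq l$, and under each of the hypotheses (1), (2), (3) of the introduction.

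\subsection{The ``hard'' direction}
Let $\Phi\colon\C_{k,l}(X)\to\C_{k,l}(Y)$ be an equivalence. For a closed subscheme $Z\subset X$ with $\dim Z\leq l$, and $x\in Z_{\geq k}$, Proposition \ref{centres} gives a local homomorphism
\[
\cO_{Y,\beta(x)}\to\tO_{Y,\beta(x)}\xrightarrow{\ \Theta_x\ }\tO_{X,x}\to\cO_{Z,x}.
\]
These are compatible with generization and with inclusions. So we get a formal map $\varphi\colon X\fto Y$ which is algebraic on all closed subschemes of dimension at most $l$, where it acts on points by $\beta$.

\begin{lem}\label{isalg}
If $(*)$ holds or $K$ is uncountable, then $\varphi$ is algebraic.
\end{lem}
\begin{proof}
By Proposition \ref{uncountable} we may assume $(*)$. By Lemma \ref{descent} it suffices to treat each member $X_\eta$ of a primary decomposition. We have just dealt with $\dim\eta\leq l$, and Proposition \ref{complete} covers the case where $\cl\eta$ is almost complete.

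In the remaining case $X_\eta$ is an integral component of $X$ of dimension $l+1$. Let $\pi\colon X'\to X_\eta$ be its normalization. The formal map $\varphi\pi$ is algebraic on all closed subschemes other than $X'$. We check the last hypothesis of Proposition \ref{continuous}. Choose $x\in X_\eta$ of dimension $k$ lying on no other component of $X$. By Proposition \ref{centres},
\[
\dim\cO_{Y,\beta(x)}=\dim\cO_{X,x}=l+1-k.
\]
Since $Y_0$ is irreducible and contains $\beta(x)$, we get $\dim Y_0\leq l+1$. A closed subset $T\subsetneq Y_0$ therefore has dimension at most $l$, so $T_{\geq k}$ consists of specializations of finitely many points of $Y_{k,l}$. By Lemma \ref{points}, $\beta^{-1}(T_{\geq k})$ lies in a closed subset of dimension at most $l$. Thus $\varphi\pi$ is algebraic, and by Lemma \ref{descent} $\varphi$ is algebraic on $X_\eta$.
\end{proof}

\begin{prop}\label{iso}
If $\varphi$ is algebraic, it is induced by an isomorphism between big open subsets of $X$ and $Y$.
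\end{prop}
\begin{proof}
By Lemma \ref{spread}, $\varphi$ comes from a morphism $g\colon U\to Y$ with $U$ big. It is bijective on points of dimension $k$, and by Proposition \ref{centres} it induces isomorphisms of completed local rings at these points. After shrinking $U$ we may assume that $g$ is \'etale. The diagonal of $U\times_YU$ is then open. It contains all points of dimension $k$, since $g$ is injective on such points and preserves their residue fields. So its complement has dimension less than $k$. Remove from $U$ the closure of the first projection of this complement. Now $g$ is an \'etale monomorphism, that is, an open immersion. Its image contains all points of dimension $k$.
\end{proof}

\subsection{The ``easy'' direction}
For $U\subset X$ big, restriction is an equivalence $\C_k(X)\to\C_k(U)$ \cite[Proposition 3.5]{cp}. It does not change stalks at points of $X_{\geq k}$, so it identifies $\C_{k,l}(X)$ with $\C_{k,l}(U)$.

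\subsection{The main theorem}
Combining this with Lemma \ref{isalg} and Proposition \ref{iso}, we obtain the following.

\begin{thrm}\label{main}
Let $X,Y$ be schemes of finite type over a field $K$, and let $0\leq k<l$. Assume that $X$ satisfies $(*)$, or that $K$ is uncountable. Then $\C_{k,l}(X)\simeq\C_{k,l}(Y)$ if and only if $X$ and $Y$ are isomorphic outside of dimension $k-1$. Moreover, for every equivalence, the bijection $\beta$ is induced by an isomorphism between big open subsets. \qed
\end{thrm}

\begin{rmk}
Suppose that $X$ and $Y$ lie over a finitely generated $K$-algebra $R$, and that $\Phi$ is $R$-linear. Then the $\Theta_x$ are $R$-linear, so after shrinking our isomorphism is one of $R$-schemes. For large $l$ condition $(*)$ is empty and $\C_{k,l}=\C_k$, and we recover \cite[Theorem 3.7]{cp}.
\end{rmk}

\section{Counterexamples}
\subsection{One layer}
\begin{prop}\label{onelayer}
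Let $K$ be any field. Put $X=(\PP^1)^{k+2}$ and $Y=\mathbf F_1\times(\PP^1)^k$, where $\mathbf F_1$ is the blow-up of $\PP^2$ at a rational point. Then $\C_{k,k}(X)\simeq\C_{k,k}(Y)$, but $X$ and $Y$ are not isomorphic outside of dimension $k-1$.
\end{prop}
\begin{proof}
By \eqref{hom}, $\C_{k,k}(X)$ is the direct sum, over the points $x$ of dimension $k$, of the categories of $\cO_{X,x}$-modules of finite length. Both $X$ and $Y$ are Zariski locally trivial $\PP^1$-bundles over $(\PP^1)^{k+1}$. For each point of the base, identify the two fibres using an isomorphism over some neighbourhood. This gives a bijection $X\to Y$ preserving dimensions and local rings, and hence an equivalence.

An isomorphism between big open subsets would identify the Picard groups and the canonical classes. But $\omega_X$ is a square, while $\omega_Y$ has degree $-1$ on an exceptional curve.
\end{proof}

\subsection{Countable fields}
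In this subsection $K$ is countable, and we fix $l\geq1$. A scheme $B$ then has only countably many closed subschemes. We choose a chain $Z_1\subset Z_2\subset\cdots$ of closed subschemes of dimension at most $l$, such that every closed subscheme of dimension at most $l$ lies in some $Z_j$.

\begin{lem}\label{tower}
Let $X,Y$ be schemes over $B$. A compatible system of isomorphisms $X\times_BZ_j\simeq Y\times_BZ_j$ induces equivalences $\C_{k,l}(X)\simeq\C_{k,l}(Y)$ for all $k\leq l$.
\end{lem}
\begin{proof}
The category $\Coh_{\leq l}(X)$ is the increasing union of its full subcategories $\Coh_{\leq l}(X\times_BZ_j)$, and the same holds for $Y$. The resulting equivalence preserves dimensions of supports.
\end{proof}

\begin{prop}\label{affine}
There are smooth affine varieties $X^+,X^-$ over $K$ such that, for all $k\leq l$, we have $\C_{k,l}(X^+)\simeq\C_{k,l}(X^-)$, while $X^+$ and $X^-$ are not isomorphic outside of dimension $k-1$.
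\end{prop}
\begin{proof}
Put $N=l+1$. Following Jouanolou, let $B$ be the complement of the incidence divisor in $\PP^N\times(\PP^N)^\vee$. It is affine, and it is an affine bundle over $\PP^N$, so $K_0(B)=K_0(\PP^N)$. Let $L$ be the pullback of $\cO(1)$. Let $E^+$ and $E^-$ be the even and odd parts of the exterior algebra of $(L^{-1})^{\oplus N}$. Then
\begin{equation}\label{class}
[E^+]-[E^-]=(1-[L^{-1}])^N\neq0\quad\text{in }K_0(B),
\end{equation}
as this is the class of a point of $\PP^N$.

We construct compatible sections $s_1,\dots,s_N$ generating $L$ on each $Z_j$, starting from $Z_0=\emptyset$. Lift the sections from $Z_j$ to the affine scheme $Z_{j+1}$. For $i=1,\dots,N$ in turn, use prime avoidance to add to $s_i$ a section vanishing on $Z_j$, so that $s_i$ is non-zero at all generic points of $V(s_1,\dots,s_{i-1})\setminus Z_j$. Then $V(s_1,\dots,s_i)\setminus Z_j$ has dimension at most $l-i$, so it is empty for $i=N$.

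There are also compatible tuples $\sigma=(\sigma_i)$ of sections of $L^{-1}$ with $\sigma\cdot s=1$. Indeed, if $\sigma'$ is a lift from $Z_j$ to $Z_{j+1}$, and $\sigma''$ is any solution on $Z_{j+1}$, take $\sigma'+(1-\sigma'\cdot s)\sigma''$. The sum of contraction with $s$ and exterior product with $\sigma$ has square $1$. This gives compatible isomorphisms $E^+|_{Z_j}\simeq E^-|_{Z_j}$.

Choose a vector bundle $Q$ such that $T_B\oplus E^+\oplus Q$ is trivial, and let $X^\pm$ be the total space of $E^\pm\oplus Q$. Lemma \ref{tower} gives the equivalences. The tangent bundle of $X^\pm$ is the pullback of $T_B\oplus E^\pm\oplus Q$. It is trivial for $X^+$. For $X^-$ it is not, by \eqref{class} and restriction to the zero section. So $X^+\not\simeq X^-$. These are normal affine varieties of dimension greater than $l$, so an isomorphism between big open subsets would extend to the whole varieties.
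\end{proof}

The next two examples show that the bounds in hypotheses (2) and (3) of the introduction cannot be raised by one, and that reducedness is needed there.

\begin{ex}
Take $l=1$ and $B=\A^2\setminus0$. The first column makes $\mathrm{SL}_2$ a $\mathbf G_a$-torsor over $B$. The $Z_j$ are quasi-affine of dimension at most one, hence affine. So the torsor is trivial on each $Z_j$, and a trivialization extends from $Z_j$ to $Z_{j+1}$. By Lemma \ref{tower},
\[
\Coh_{\leq1}(\mathrm{SL}_2)\simeq\Coh_{\leq1}(B\times\A^1).
\]
The first threefold is affine and the second is not.

Now let $\mathbf G_a$ act on $R=K[s]/(s^3)$ by $s\mapsto s+as^2$. Put $Y=B\times\Spec R$, and let $X$ be its twist by our torsor. Again $\Coh_{\leq1}(X)\simeq\Coh_{\leq1}(Y)$. The nilradical of $Y$ is generated by one global section. Such a generator on $X$ could be rescaled to be $s$ modulo $s^2$, and would then trivialize the torsor. So these two non-reduced surfaces are not isomorphic.
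\end{ex}

\begin{ex}
For all $k<l$, the last assertion of Theorem \ref{main} fails for $X=Y=\A^{l+2}$. Take $B=\A^{l+1}$. The ring $\varprojlim\cO(Z_j)$ is uncountable, being the limit of a non-stationary tower of surjections. Each element $w$ gives compatible automorphisms $(p,z)\mapsto(p,z+w(p))$ of $Z_j\times\A^1$, and so an autoequivalence of $\C_{k,l}(\A^{l+2})$. Its bijection $\beta$ determines the values of $w$ at all points of dimension $k$.

These values determine $w$. Indeed, if they vanish, then $w$ vanishes on every reduced hypersurface. Such hypersurfaces have arbitrarily high multiplicity at any given closed point, so all Taylor series of $w$ are zero. We thus get uncountably many bijections $\beta$, while there are only countably many birational self-maps.
\end{ex}

For $l\geq2$ we do not determine the least dimension in which non-isomorphic examples occur.

\subsection{Conclusion}
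Theorem \ref{main} and Propositions \ref{onelayer} and \ref{affine} together give the second theorem of the introduction.

\begin{cor}\label{dichotomy}
Fix a field $K$ and integers $0\leq k\leq l$. Consider the assertion that $\C_{k,l}(X)\simeq\C_{k,l}(Y)$ exactly when $X$ and $Y$ are isomorphic outside of dimension $k-1$. It holds for all proper $X,Y$ if and only if $k<l$. It holds for all $X,Y$ of finite type if and only if $k<l$ and $K$ is uncountable. \qed
\end{cor}

\end{document}
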